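# Gaussian Copula Inference from Nonignorable Missing Data Without Auxiliary Quantiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gaussian copula model for a set of study variables and their missingness indicators. Feldman, Reiter and Kowal showed that its correlation matrix can be estimated consistently when an interior quantile of every margin is known. We prove that these quantiles are almost never needed. A variable requires one exactly when the variable and its indicator are jointly independent of everything else in the model. This holds for continuous margins, and for discrete margins whose number of values exceeds an absolute constant. Whenever the required quantiles are supplied, the rank-based posterior is strongly consistent at every parameter in the support of the prior. For continuous margins, it also contracts at the locally optimal rate. Without quantiles, the correlation between a variable and its own nonresponse is learned at rate $n^{-1/2}$ generically, $n^{-1/4}$ under self-censoring, and $n^{-1/6}$ when the nonresponse is independent of everything.

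*Keywords:* Bayesian inference; identifiability; MNAR; posterior contraction; rank likelihood

## 1 Introduction

The Gaussian copula separates the dependence in multivariate data from the marginal distributions. The extended rank likelihood of Hoff (2007) exploits this separation to estimate the dependence with no model for the margins. Posterior consistency has been studied for complete data (Murray et al., 2013), for ignorable missing data (Feldman and Kowal, 2024), and for deeper latent structures (Feldman and Gu, 2026).

Nonignorable missingness can be represented by including the missingness indicators in the copula. Bojinov et al. (2020) use such a model as a diagnostic. Feldman, Reiter and Kowal (2024), henceforth FRK, develop it for inference and imputation. Their main result, their Theorem 2, gives posterior consistency for the copula correlation when at least one interior quantile of *every* study variable is known. Its proof uses Doob's theorem, and so covers prior-almost every correlation matrix.

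Other routes to identification also rely on additional information. Examples are known margins (Sadinle and Reiter, 2019), excluded instruments (Arellano and Bonhomme, 2017), conditional independence restrictions (Li et al., 2023), and parametric margins (Miao et al., 2016). The last authors also show that a single variable with an unrestricted margin is not identified under probit nonresponse.

We show that this single-variable example is the only obstruction in the model of FRK, as long as the variables lacking quantiles are not too coarse. In particular, with two or more continuous variables and almost any correlation matrix, no auxiliary information is required. We prove consistency at every identified parameter, and for continuous margins we prove that the posterior attains the optimal rate there.

Several ideas in the proofs come from earlier work. The identification argument extracts a common right factor of entire functions, in the spirit of Eremenko and Rubel (1996). The posterior arguments adapt the testing method of Schwartz (1965) and Ghosal et al. (2000). Rates such as $n^{-1/4}$ and $n^{-1/6}$ are known to arise in parametric models with singular information (Rotnitzky et al., 2000). Our contribution is to locate them in this semiparametric model.

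Section 2 describes the model and characterizes identification. Section 3 gives the consistency theorem and the rates. Section 4 discusses limitations. All proofs are in the supplement.

## 2 Gaussian Copula with Partial Auxiliary Information

Let $Y_1,\dots,Y_p$ be study variables, and let $R_j=1$ indicate that $Y_j$ is missing. The model is

$$
(Z_1,\dots,Z_p,W_1,\dots,W_p)\sim N_{2p}(0,C),\qquad Y_j=F_j^{-1}\{\Phi(Z_j)\},\qquad R_j=\mathbb 1(W_j>a_j). \tag{1}
$$

The margins $F_j$ are unknown and nondegenerate. The parameter is $\theta=(a,C)$, where $a\in\mathbb R^p$ and $C$ is a positive definite correlation matrix. The intercepts of FRK are $-a_j$. We observe $n$ independent copies of $(R,\{Y_j:R_j=0\})$, generated at $\theta_0$. Write $\rho_j=\operatorname{cor}(Z_j,W_j)$.

The auxiliary information $\mathcal A_j$ is a finite, possibly empty, set of pairs $(y,\tau)$ for which $F_j(y)=\tau\in(0,1)$ is known. We use two terms throughout.

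- Variable $j$ is **anchored** if $\mathcal A_j$ is nonempty.
- Variable $j$ is **linked** if, under $\theta_0$, the pair $(Z_j,W_j)$ is not independent of the other $2p-2$ latent variables.

FRK assume that all variables are anchored. They also specify the endpoints of each support, which do not constrain the latent variables.

We call $\theta_0$ *identified* if every model (1) that satisfies the auxiliary information and has the true observed-data distribution has $\theta=\theta_0$.

**Theorem 1.** *There is an absolute constant $K$ with the following property. Suppose the support of every unanchored variable has at least $K$ points. Then $\theta_0$ is identified if and only if every unanchored variable is linked. In that case all the $F_j$ are identified as well. If variable $j$ is neither anchored nor linked, every value $\rho_j\in(-1,1)$ is compatible with the observed-data distribution.*

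The support condition holds for continuous variables, semicontinuous variables and unbounded counts. The constant $K$ does not depend on $p$, $\theta_0$ or the margins. Some support condition is necessary: two unanchored binary variables give eight free cell probabilities for ten parameters.

A single nonzero correlation suffices to link a variable. The analyst need not know which correlation it is, and none is assumed to be zero.

## 3 Inference from Ranks and Available Quantiles

Let $\mathcal D_n$ be the event that a latent sample reproduces the missingness indicators and satisfies, on the observed entries,

$$
y_{ij}<y_{i'j}\implies Z_{ij}<Z_{i'j},\qquad
y_{ij}\le y\iff Z_{ij}\le\Phi^{-1}(\tau)\quad\text{for }(y,\tau)\in\mathcal A_j .
$$

For a prior $\Pi$, define the posterior by

$$
\Pi_n(d\theta)\propto \Pr\nolimits_\theta(\mathcal D_n)\,\Pi(d\theta). \tag{2}
$$

The variables may first be grouped into fixed bins, since this only changes the $F_j$. Binning at the auxiliary quantiles gives the extended quantile likelihood of FRK. Adding further cut points gives their hybrid likelihood. With no auxiliary information, (2) uses the rank likelihood together with probit indicators.

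### 3.1 Consistency for the Copula Correlation

**Theorem 2.** *Suppose every unanchored variable is linked and, after any binning, has at least $K$ support points. Suppose $\Pi$ gives positive mass to every neighborhood of $\theta_0$. Then $\Pi_n(U)\to1$ almost surely for every neighborhood $U$ of $\theta_0$.*

When all variables are anchored, this contains Theorem 2 of FRK, at every $\theta_0$. By Theorem 1, the linkage condition cannot be removed for any method. The prior may put mass arbitrarily close to singular matrices.

FRK report biased rank-likelihood estimates in simulations with continuous margins and no zero correlations. Theorem 1 shows that this bias is not a failure of identification.

### 3.2 Accuracy Without Auxiliary Quantiles

**Theorem 3.** *Suppose all margins are continuous and unbinned, and every unanchored variable is linked. Suppose that near $\theta_0$ the prior has a density bounded away from zero and infinity. For each coordinate $\vartheta$ of $\theta$ there is a rational number $\kappa\ge1$, depending on $\theta_0$ and the auxiliary information, such that $\epsilon_n=n^{-1/(2\kappa)}$ has the following properties.*

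*(i) For every $M_n\to\infty$, $\Pi_n(|\vartheta-\vartheta_0|>M_n\epsilon_n)\to0$ in probability.*

*(ii) There is a sequence of models (1), satisfying the auxiliary information, with $|\vartheta_n-\vartheta_0|\asymp\epsilon_n$ and with observed-sample laws contiguous to the true ones.*

By (ii), no estimator has error $o_P(\epsilon_n)$ both at the truth and along this sequence, while (i) holds under both. The posterior therefore attains the locally optimal rate, with no logarithmic loss. The next result evaluates that rate.

**Theorem 4.** *In the setting of Theorem 3, suppose each unanchored variable $j$ is of one of the following types under $\theta_0$. Then the rate $\epsilon_n$ for $\rho_j$ is as shown.*

| Type | Condition | Rate for $\rho_j$ |
|---|---|---|
| 1 | $\rho_j\neq0$, and given $Z_j$, $W_j$ is not independent of the other latent variables | $n^{-1/2}$ |
| 2 | $\rho_j\neq0$, and given $Z_j$, $W_j$ is independent of the other latent variables | $n^{-1/4}$ |
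| 3 | $W_j$ is independent of all other latent variables, including $Z_j$ | $n^{-1/6}$ |

*A nonzero correlation involving the $Z_j$ of a type 3 variable has rate $n^{-1/3}$. Every remaining coordinate of $\theta$ has rate $n^{-1/2}$.*

For $p\ge2$ and Lebesgue-almost every $C_0$, all unanchored variables are of type 1. Type 2 is self-censoring, and type 3 is missingness completely at random. The slower rates are the cost of not knowing that these mechanisms hold. One auxiliary quantile for each such variable restores the rate $n^{-1/2}$.

## 4 Concluding Remarks

Auxiliary quantiles are essential for unlinked variables, and they improve the rate under special missingness mechanisms. Generically they affect neither consistency nor the rate. Identification without them rests on the Gaussian copula, so reliable quantiles remain useful, and they can now be checked against the data.

Two questions remain open. Our constant $K$ comes from a general fewnomial bound and is very large; we do not know its smallest value. Also, Theorem 4 does not evaluate the exponents when an unanchored variable has $\rho_j=0$ but $W_j$ is correlated with another latent variable. Theorem 3 still shows that the posterior rate is optimal in that case.

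---

# Supplement

## A Preliminaries

For $|x|\le1$ write $\bar x=(1-x^2)^{1/2}$. Let $\phi$ be the standard normal density and $\Phi_2(\cdot,\cdot;r)$ the standard bivariate normal distribution function.

The identity of Plackett (1954) concerns a nonsingular Gaussian orthant probability. Its derivative in one correlation equals its mixed derivative in the two corresponding thresholds, and is therefore positive. We use the following consequence.

**(P)** Two correlation matrices that differ in exactly one correlation, at least one being nonsingular, give different probabilities to every orthant with a finite corner.

Let $\mathcal I$ be the linear span of $1$ and all iterated integrals

$$
\int_0^z\phi\{l_1(z_1)\}\int_0^{z_1}\phi\{l_2(z_2)\}\cdots dz_2\,dz_1 ,
$$

where the $l_i$ are nonconstant real affine functions. Integration by parts shows that $\mathcal I$ is an algebra of entire functions.

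An *orthant function* is a map $z\mapsto\Pr(\xi\le u+vz)$, with $\xi$ a nonsingular Gaussian vector. Its derivative is a combination of terms $\phi(l)$ times orthant functions of lower dimension, so it lies in $\mathcal I$. Its integral representation bounds it by $e^{O(|z|^2)}$ on $\mathbb C$.

**Lemma 1.** *Let $u_1,\dots,u_m$ be linearly independent over $\mathbb C$, each a polynomial times the exponential of a polynomial. If $\sum u_iI_i=0$ on an interval, with $I_i\in\mathcal I$, then every $I_i=0$.*

*Proof.* Let $\mathbb K$ be the field generated by $z$ and the exponentials of polynomials. It suffices to show that the iterated integrals are linearly independent over $\mathbb K$. By Theorem 1 of Deneufchâtel et al. (2011), this holds if no nontrivial constant-coefficient combination of distinct functions $\phi(l)$ has an antiderivative in $\mathbb K$.

Suppose one does. Take a $\mathbb Z$-basis $q_1,\dots,q_r$ of the group generated by the exponents involved, normalized to vanish at $0$. The $e^{q_i}$ are algebraically independent over $\mathbb C(z)$. Hence the scalings $e^{q_i}\mapsto\lambda_ie^{q_i}$ are automorphisms that commute with differentiation. They multiply distinct $\phi(l)$ by distinct characters of $\lambda$. By independence of characters, a single $\phi(l)$ has an antiderivative in $\mathbb K$. This contradicts Liouville's theorem that $\Phi$ is not elementary. ∎

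When applying Lemma 1, note that for nonconstant $l_1$, the functions $\phi(l_1)$ and $\phi(l_2)$ are proportional only if $l_2=\pm l_1$.

## B Proof of Theorem 1

### B.1 Profiles

A *configuration* is a possibly singular Gaussian vector $(Z,W,X,V)$ with standard margins, together with real thresholds $a,b,c$. Throughout Section B, $V$ is independent of $(Z,W)$. Put

$$
\rho=\operatorname{cor}(Z,W),\quad \beta=\operatorname{cor}(Z,X),\quad \gamma=\operatorname{cor}(W,X),\quad \omega=\operatorname{cor}(X,V),
$$

$$
E=\{X\le b,V\le c\},\qquad G(z)=\Pr(Z\le z,W\le a),\qquad H(z)=\Pr(Z\le z,W\le a,E).
$$

The *profile* is $H\circ G^{-1}$ on $(0,\Phi(a))$. It is unchanged by increasing transformations of $Z$, which makes it observable. Its slope at $G(z)$ is $m(z)=\Pr(E\mid Z=z,W\le a)$.

When $|\rho|=1$, the function $G$ equals $\Phi$ plus a constant wherever $0<G<\Phi(a)$. In that case $G$ will denote this entire function.

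Whenever the denominators are nonzero, define

$$
W^*=\frac{W-\rho Z}{\bar\rho},\quad X^*=\frac{X-\beta Z}{\bar\beta},\quad \ell(z)=\frac{a-\rho z}{\bar\rho},\quad f(z)=\frac{b-\beta z}{\bar\beta},\quad g(z)=\frac{c-\omega^*f(z)}{\overline{\omega^*}},
$$

where $\gamma^*=\operatorname{cor}(W^*,X^*)$ and $\omega^*=\operatorname{cor}(X^*,V)$. Also put

$$
\begin{aligned}
N(z)&=\Pr(W\le a,E\mid Z=z),\\
A(z)&=\Pr(E\mid Z=z,W=a),\\
B(z)&=\Pr(W\le a,V\le c\mid Z=z,X=b).
\end{aligned}
$$

Then

$$
G'=\phi\,\Phi(\ell),\qquad H'=\phi N,\qquad N=m\,\Phi(\ell),\qquad N'=\ell'\phi(\ell)A+f'\phi(f)B. \tag{3}
$$

In a nonsingular configuration, $\Pr(E\mid Z=z,W=w)$ is strictly monotone in $w$ unless $\gamma^*=0$. Hence

$$
A\equiv m\iff\gamma^*=0. \tag{4}
$$

We will compare a nonsingular configuration with a second one, marked by tildes, that has the same $a$ and $c$. The second may be singular. This generality is needed to control the boundary of the parameter space in Theorem 2.

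**Lemma 2.** *There is an absolute constant $K$ such that, if the two profiles agree at $K-1$ points, then they agree on an interval on which $\tilde H$ coincides with an element of $\mathcal I$.*

*Proof.* The functions $G$ and $H$ are orthant functions of dimension at most four. So are $\tilde G$ and $\tilde H$ if the second configuration is nonsingular.

If it is singular, $\tilde N(z)$ is the Gaussian measure of an intersection of at most three half-planes with offsets affine in $z$. The line then splits into a bounded number of intervals. On each of them, by inclusion–exclusion, $\tilde N$ is a signed sum of a bounded number of orthant functions.

On each interval, therefore, $G(z)=\tilde G(\tilde z)$ and $H(z)=\tilde H(\tilde z)$ are polynomial equations in a Pfaffian chain on $\mathbb R^2$ of bounded length and degree. A Pfaffian chain is a sequence of analytic functions, each of whose partial derivatives is a polynomial in the coordinates, that function and its predecessors. Here the chain consists of the factors $\phi(l)$ followed by their successive integrals.

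By Khovanskii (1991), the number of connected components of the solution set is bounded in terms of the length and degrees alone. If the profiles do not coincide on the interval, analyticity makes each point of agreement an isolated solution. The number of such points is thus bounded by an absolute constant. ∎

### B.2 Equal Profiles Are Polynomial

Write $M(x,G)=\max_{|z|=x}|G(z)|$.

**Lemma 3.** *(a) We have $\log M(x,G)\asymp x^2$, and $G$ tends to two different finite limits in the sectors $|\arg z|\le\pi/5$ and $|\arg(-z)|\le\pi/5$.*

*(b) If $G$ takes the value $u$ at infinitely many critical points, then $a=0$ and $(\rho,u)$ is $(-1/\sqrt2,0)$ or $(1/\sqrt2,1/2)$.*

*Proof.* We use the classical expansion

$$
1-\Phi(w)=\frac{\phi(w)}{w}\{1+O(|w|^{-2})\},\qquad |\arg w|\le 3\pi/4-\epsilon. \tag{5}
$$

It shows that $\Phi(\ell)$ is bounded in the two sectors, and bounded away from zero far out on the imaginary axis. Part (a) follows from $G'=\phi\,\Phi(\ell)$, or from $G'=\phi$ when $|\rho|=1$. The limits differ because $G$ increases on $\mathbb R$.

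For (b), there are no critical points if $\rho\in\{0,\pm1\}$. Since $G_\rho(z)=\Phi(a)-G_{-\rho}(-z)$, we may assume $-1<\rho<0$. Write $\ell(z)=\mu+\lambda z$ with $\lambda>0$. The critical points $z_i$ are the zeros of $\Phi(\ell)$, and (5) gives $|\arg z_i|\to\pi/4$.

Integrating along a horizontal ray gives

$$
\Phi(a)-G(z)=1-\Phi(z)-\int_0^\infty\phi(z+x)\,[1-\Phi\{\ell(z+x)\}]\,dx .
$$

For $|\arg z|\le\pi/3$, apply (5), substitute $x=y/|z|$, and use dominated convergence. The integral equals $\{\bar\rho^2+o(1)\}\phi(z)[1-\Phi\{\ell(z)\}]/z$. Therefore

$$
\Phi(a)-G(z_i)=\{\rho^2+o(1)\}\,\phi(z_i)/z_i .
$$

Expansion (5) also gives $\log|\phi\{\ell(z_i)\}|=\log|z_i|+O(1)$. Eliminating $\operatorname{Re}z_i^2$ yields

$$
\log|\Phi(a)-G(z_i)|=(\mu/\lambda)\operatorname{Re}z_i+(\lambda^{-2}-1)\log|z_i|+O(1).
$$

This tends to $\pm\infty$ unless $\mu=0$ and $\lambda=1$. In that case $\rho=-1/\sqrt2$ and $G=\Phi^2/2$, whose only critical value is $0$. ∎

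**Lemma 4.** *If $\rho\ne\tilde\rho$ and the profiles agree on an interval as in Lemma 2, then $H$ is a polynomial in $G$.*

*Proof.* We use two classical theorems on nonconstant entire functions $\Gamma$ and $\zeta$.

- Pólya (1926): $M(x,\Gamma\circ\zeta)\ge M\{c_0M(x/2,\zeta),\Gamma\}$ for some $c_0>0$ and all large $x$. Consequently, if $\Gamma\circ\zeta$ has finite order, then either $\zeta$ is a polynomial, or $\zeta$ has finite order and $\Gamma$ has order zero.
- Wiman: a function of order less than $1/2$ is unbounded on every path to infinity.

*Step 1: a common factorization.* Let $\mathcal S$ be the Riemann surface of the common germ $H\circ G^{-1}$, with its finite algebraic branch points included (Weyl, 1955, §§2–3). It carries two holomorphic coordinate functions $\Gamma$ and $\Delta$. By analytic continuation, both entire curves $(G,H)$ and $(\tilde G,\tilde H)$ factor through holomorphic maps $\mathbb C\to\mathcal S$.

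The surface is noncompact and receives a nonconstant map from $\mathbb C$. By uniformization, its universal cover is $\mathbb C$. Lifting gives entire functions with

$$
G=\Gamma\circ\zeta,\qquad H=\Delta\circ\zeta,\qquad \tilde G=\Gamma\circ\tilde\zeta .
$$

We choose the lifts so that $\zeta=\tilde\zeta\circ h$ on a real interval, where $h=\tilde G^{-1}\circ G$ is increasing.

*Step 2: $\zeta$ and $\tilde\zeta$ are transcendental.* Suppose $\zeta$ is a polynomial of degree $r\ge2$. Choose an $r$th root of unity $\nu$ with $|\arg(-\nu)|\le\pi/3$. For large $z$ there is $z'$ with $\zeta(z')=\zeta(z)$ and $z'/z\to\nu$. On the ray $\arg z=-\arg(-\nu)/2$, the points $z$ and $z'$ lie in opposite sectors of Lemma 3(a). Yet $G(z)=G(z')$, a contradiction. So $\zeta$, and likewise $\tilde\zeta$, is affine or transcendental.

If one of them is affine, then $\Gamma$ has order two, and Pólya's theorem makes the other a polynomial, hence affine. Then $h$ is affine and $G=\tilde G\circ h$ everywhere. Comparing total increments on $\mathbb R$ excludes $|\tilde\rho|=1$. Differentiating gives $\phi\,\Phi(\ell)=h'\phi(h)\Phi(\tilde\ell\circ h)$. Lemma 1 forces $h(z)=z$, so $\ell=\tilde\ell$ and $\rho=\tilde\rho$, a contradiction.

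Thus both maps are transcendental of finite order, and $\Gamma$ has order zero.

*Step 3: $\Gamma$ is affine.* Otherwise $\Gamma'$ is nonconstant of order zero, so it has a zero $w_0$.

Suppose $\zeta$ takes the value $w_0$ only finitely often. Then $\zeta=w_0+q_1e^{q_2}$ for polynomials $q_1,q_2$, with $q_2$ nonconstant. In each sector of Lemma 3(a), choose a ray on which $|\operatorname{Re}q_2|\to\infty$. Wiman's theorem excludes $\zeta\to\infty$ on either ray. So $G\to\Gamma(w_0)$ on both, contradicting Lemma 3(a).

Hence $G$ takes the value $\Gamma(w_0)$ at infinitely many critical points. The same holds for $\tilde G$. Lemma 3(b) now gives $\rho=\tilde\rho$, again a contradiction.

*Step 4.* We now have $H=\Delta_1\circ G$ with $\Delta_1$ entire. Pólya's inequality, Lemma 3(a) and $\log M(x,H)=O(x^2)$ give $\log M(y,\Delta_1)=O(\log y)$. So $\Delta_1$ is a polynomial. ∎

### B.3 Classification of Polynomial Profiles

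Nonlinear polynomial profiles do occur. Let $(Z',V)$ be an independent copy of $(Z,W)$, and take $X=(Z'-Z)/\sqrt2$, $b=0$ and $c=a$. Then $H=G^2/2$ for every $\rho$. The next lemma shows that other correlations reveal $\rho$ in all such cases.

**Lemma 5.** *Consider a configuration with $(\beta,\gamma)\ne(0,0)$, in which $(W,X,V)$ is nonsingular if $\gamma\neq0$. Suppose $m=P(G)$ on an interval, where $P$ is a polynomial with $0<P<\Phi(c)$ on $(0,\Phi(a))$.*

*(i) If $0<|\rho|<1$, then $P$ has degree one, $|\gamma|=|\rho|/\sqrt2$, and $\omega=\operatorname{sign}(P')\rho/\sqrt2$.*

*(ii) If $|\rho|=1$, then $P$ is nonconstant and $\gamma^2=1/2$.*

*(iii) If $\rho=0$ and $P$ is nonconstant, then $\beta^2=1/2$. If moreover $P$ has degree one, then $\gamma\omega=0$.*

*Proof.* We have $|\beta|<1$, since otherwise $m\in\{0,\Phi(c)\}$. Reflecting $(X,b)$ replaces $P$ by $\Phi(c)-P$. Reflecting $Z$ replaces $P(u)$ by $P\{\Phi(a)-u\}$. Both reflections preserve the hypotheses and the conclusions.

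We first record a tail comparison. For $0<|\rho|<1$, a polynomial $P_1$ and an affine function $l$,

$$
P_1(G)\Phi(\ell)\equiv\Phi(l)\ \text{ or }\ P_1(G)\Phi(\ell)\equiv\Phi_2(l,c;r)\quad\implies\quad l=\ell, \tag{6}
$$

and in the second case also $r\ge0$.

To see this, let $\ell\to-\infty$, which forces $l\to-\infty$. By Mills' ratio, $P_1(G)\Phi(\ell)\asymp|z|^{-1-2\nu}e^{-\ell^2/2-\nu q}$. Here $q$ is quadratic and $\nu$ is the order of vanishing of $P_1$ at the limit of $G$. The other side is $\asymp|z|^{-1}e^{-l^2/2}$, except when $r<0$, where it is of order $|z|^{-2}$ times the exponential of a quadratic. Matching powers and exponents proves (6).

*Part (i), nonsingular configurations.* The identity $m=P(G)$ extends to $\mathbb R$, and (3) gives

$$
\ell'\phi(\ell)\{A-P(G)\}+f'\phi(f)B=\phi(z)P'(G)\Phi(\ell)^2 . \tag{7}
$$

Suppose $P$ is constant. If $f'=0$, then (7) and (4) give $\beta=\gamma=0$, which is excluded. If $f'\neq0$, Lemma 1 gives $f=\pm\ell$. Then $m\to0$ or $\Phi(c)$ as $\ell\to+\infty$, which is impossible. So $P$ is nonconstant.

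Put $P_*(u)=P(u)+2uP'(u)$. When $\ell=z$, we have $G=\Phi^2/2$ and $N'=\phi\,P_*(G)$. There are two cases.

*Case $f'\ne0$.* The last two terms of (7) are nonzero. If their Gaussian factors differed, the first term could not cancel both. So Lemma 1 gives $f=\pm z$.

We claim that $\gamma^*=0$. If $\ell\neq\pm z$, this follows from Lemma 1 and (4). Otherwise reflect so that $\ell=f=z$. Differentiating $A+B=P_*(G)$ gives

$$
2\lambda\phi(\lambda z)D_1+g'\phi(g)D_2=\phi(z)\Phi(z)P_*'(G),\qquad \lambda^2=\frac{1-\gamma^*}{1+\gamma^*},\quad\lambda>0,
$$

where $D_1=\Pr(V\le c\mid W^*=X^*=z)$ and $D_2=\Pr(W^*\le z\mid X^*=z,V=c)$. The same cancellation argument gives $\lambda=1$, which proves the claim.

After reflecting so that $f=z$, we have $\beta=-1/\sqrt2$ and $\gamma=-\rho/\sqrt2$. Moreover $P(G)=m=\Phi_2(z,c;\sqrt2\omega)$.

*Case $f'=0$.* Lemma 1 gives $\ell=\pm z$, and we reflect so that $\ell=z$. Then

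$$
P_*(G)=A=\Phi_2(l,c;\omega/\overline{\gamma^*}),\qquad l=(b-\gamma^*z)/\overline{\gamma^*}.
$$

Differentiating and applying Lemma 1 gives $l=\pm z$, and we reflect $X$ so that $l=z$. Thus $|\gamma|=1/2=|\rho|/\sqrt2$ and $P_*(G)=\Phi_2(z,c;\sqrt2\omega)$.

In both cases $\Phi_2(z,c;\sqrt2\omega)=P_2(G)$, where $P_2$ is $P$ or $P_*$. Differentiating gives

$$
\Phi\Big(\frac{c-\sqrt2\omega z}{\sqrt{1-2\omega^2}}\Big)=P_2'(G)\Phi(\ell).
$$

By (6), $\sqrt2\omega=\rho$ and $P_2'=1$. So $P$ is linear and increasing, as required.

*Part (i), singular configurations.* We show that these cannot occur. Here $X^*=\gamma^*W^*+\omega^*V$, with $W^*$ and $V$ independent. Since $0<m<\Phi(c)$, the line $X^*=f$ cuts the quadrant $\{W^*\le\ell,V\le c\}$. After shrinking the interval and reflecting $X$ if needed, $N$ is the measure of one of three regions. In each case the identity $N=P(G)\Phi(\ell)$ continues analytically to $\mathbb R$.

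1. *A triangle $(\ell,c)+\tau\mathcal T$,* with $\mathcal T$ fixed and $\tau=f-\gamma^*\ell-\omega^*c$. If $\tau$ were constant, $X$ would be a combination of $W$ and $V$. That would force $\gamma=0$, then $X=\pm V$, then $\beta=0$. So $\tau$ has a real zero. The continuation $\tau^2\int_{\mathcal T}\phi(\ell+\tau x_1)\phi(c+\tau x_2)\,dx$ vanishes there, contradicting $P>0$.
2. *The wedge $\{W^*\le\ell,X^*\le f\}$, with $|\gamma^*|<1$.* Replace $V$ by an independent normal variable. The nonsingular case, now with $\omega=0$, gives $\rho=0$, a contradiction.
3. *The wedge $\{X^*\le f,V\le c\}$, with $|\omega^*|<1$.* By (6), $f=\ell$ and $\omega^*\ge0$. Then $N\ge\Phi(\ell)\Phi(c)$, contradicting $P<\Phi(c)$.

*Part (ii).* Here $\beta=\pm\gamma\neq0$, and on a subinterval

$$
f'\phi(f)\Pr(V\le c\mid X^*=f)=m'=\phi(z)P'(G).
$$

The conditional probability is positive because $0<m<\Phi(c)$. So $P'\neq0$, and Lemma 1 gives $f=\pm z$, that is, $\gamma^2=\beta^2=1/2$.

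*Part (iii).* On a subinterval, $B\in\mathcal I$ and $f'\phi(f)B=\Phi(a)^2\phi(z)P'(G)$. Lemma 1 gives $f=\pm z$, so $\beta^2=1/2$.

If $P$ is linear, $B$ is a constant in $(0,1)$. Suppose $\gamma\omega\ne0$. In the nonsingular case, $B$ is a bivariate orthant function with nonconstant arguments. In the singular case, it is locally $\Phi(l_1)$ or $\Phi(l_1)-\Phi(l_2)$ with nonconstant affine $l_i$. Either way, its continuation tends to an integer at one end of $\mathbb R$, a contradiction. ∎

**Lemma 6.** *Suppose the two configurations share $a$, $c$, $\gamma$ and $\Pr(E)$, and also share $\omega$ if $\gamma\ne0$. If $\rho\neq\tilde\rho$ and the profiles agree at $K-1$ points, then $\beta=\tilde\beta=\gamma=0$.*

*Proof.* By Lemmas 2 and 4, there is a polynomial $P$ with $m=P(G)$ on $\mathbb R$ and $\tilde m=P(\tilde G)$ on an interval. The first identity gives $0<P<\Phi(c)$ on $(0,\Phi(a))$.

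Suppose neither $(\beta,\gamma)$ nor $(\tilde\beta,\gamma)$ vanishes. Then Lemma 5 applies to both configurations.

- If $|\tilde\rho|=1$, then $P$ is nonconstant and $\gamma^2=1/2$. Part (i) forces $\rho=0$. Part (iii) then gives $\beta^2+\gamma^2=1$, so the first configuration is singular.
- If $|\tilde\rho|<1$, part (i) applies to at least one configuration. So $P$ has degree one, $\gamma\ne0$ and $\omega=\tilde\omega\ne0$. By (iii), both $\rho$ and $\tilde\rho$ are nonzero. Then (i) gives $\rho=\tilde\rho$.

Both are contradictions. Hence $\gamma=0$ and one of $\beta,\tilde\beta$ vanishes, so both profiles equal $\Pr(E)u$ on an interval.

Compare each configuration with the one obtained by resetting its $\beta$ to zero, which has this same profile. Fact (P) gives $\beta=\tilde\beta=0$. If the comparison matrix is singular, then $|\tilde\rho|=1$ or $|\tilde\omega|=1$, and $\tilde\beta=0$ holds directly. ∎

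### B.4 Identification from a Finite Table

For each $j$, fix distinct finite thresholds $t_{jq}$ of the form $\Phi^{-1}\{F_j(y)\}$. Use one auxiliary threshold if $j$ is anchored, and $K-1$ thresholds otherwise. Call this vector $t_0$.

Let $\mathsf p(\theta,t)$ list the probabilities of all events that impose, for each $j$, either nothing, or $W_j\le a_j$, or both $W_j\le a_j$ and $Z_j\le t_{jq}$. The table $\mathsf p_0=\mathsf p(\theta_0,t_0)$ is determined by the observed-data distribution.

**Lemma 7.** *Suppose every unanchored variable is linked. Let $\tilde C$ be a possibly singular correlation matrix, and let $\tilde a,\tilde t$ have extended real entries, with the anchored thresholds at their known values. If $\mathsf p(\tilde\theta,\tilde t)=\mathsf p_0$, then $\tilde\theta=\theta_0$.*

*Proof.* Call a quantity *common* if it agrees under the two parameters. The one-variable entries show that $a$ is common and $\tilde t$ is finite. Fact (P), in dimensions two, three and four, gives the following in turn.

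- Each $\operatorname{cor}(W_j,W_k)$ is common, and so is $\rho_j$ for anchored $j$.
- If $\rho_j$ is common, so are the $t_{jq}$, and then so is each $\operatorname{cor}(Z_j,W_k)$.
- If $\rho_j$ and $\rho_k$ are common, so is $\operatorname{cor}(Z_j,Z_k)$.

It remains to exclude $\rho_j\neq\tilde\rho_j$ for an unanchored $j$. Suppose this occurs. Fix $k\ne j$ and take $(Z,W)=(Z_j,W_j)$.

First apply Lemma 6 with $X=W_k$, $b=a_k$, an independent $V$, and $c=0$. It shows that $W_k$ is independent of $(Z_j,W_j)$ under both parameters.

We may therefore take $(X,V)=(Z_k,W_k)$, with $c=a_k$, $b=t_{k1}$ and $\tilde b=\tilde t_{k1}$. If $\rho_k$ is common, then $\gamma$ and $\omega$ are common. If it is not, the preceding paragraph with $j$ and $k$ exchanged gives $\gamma=\tilde\gamma=0$. In both cases Lemma 6 applies, and shows that $Z_k$ is independent of $(Z_j,W_j)$.

Since $k$ was arbitrary, $j$ is not linked, a contradiction. ∎

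*Proof of Theorem 1.* Lemma 7 gives sufficiency. The margins are then determined by $\Pr(Y_j\le y,R_j=0)=G[\Phi^{-1}\{F_j(y)\}]$.

Conversely, suppose $j$ is neither anchored nor linked. Replace $\rho_j$ by any $\tilde\rho\in(-1,1)$, and replace $F_j$ by $\Phi\circ\tilde G^{-1}\circ G\circ\Phi^{-1}\circ F_j$. The observed law of variable $j$ is unchanged, and that variable remains independent of the others. ∎

## C Proof of Theorem 2

Let $\Lambda(\theta)$ be the likelihood ratio of a sample against $\theta_0$. A statistic $T$ has likelihood ratio $\Lambda^T(\theta)=\mathbb E_0\{\Lambda(\theta)\mid T\}$. For sets $U_1,U_2$ of parameters and a set $\mathcal B$ of values of $T$, Jensen's inequality and Fubini's theorem give

$$
\mathbb E_0\frac{\Pi(U_1)}{\int_{U_1}\Lambda^Td\Pi}\le\sup_{\theta\in U_1}\mathbb E_0\frac1{\Lambda(\theta)},\qquad
\mathbb E_0\Big[\mathbb 1(T\in\mathcal B)\int_{U_2}\Lambda^Td\Pi\Big]=\int_{U_2}\Pr\nolimits_\theta(T\in\mathcal B)\,d\Pi. \tag{8}
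$$

Here we take the sample to be the latent Gaussian vectors $(Z_i,W_i-a)$. Fix $\eta>0$. On a small neighborhood $U_1$ of $\theta_0$, the first bound is at most $e^{n\eta}$.

*Ties.* A tie pattern $\sigma$ specifies, for each variable, which consecutive ranks are merged. Let $T_\sigma$ record the indicators, the positions of the observed $Z_{ij}$ relative to the auxiliary thresholds, and their ranks merged according to $\sigma$. If $\hat\sigma$ is the tie pattern of the data, then

$$
\Pr\nolimits_\theta(\mathcal D_n)/\Pr\nolimits_{\theta_0}(\mathcal D_n)=\Lambda^{T_\sigma}(\theta)\quad\text{at }\sigma=\hat\sigma .
$$

Each run of ties comes from a different atom. The number of distinct atoms sampled is $o(n)$ almost surely, because finitely many atoms carry all but an arbitrarily small part of the atomic mass. A pattern is determined by the endpoints of its runs. So almost surely $\hat\sigma$ eventually lies in a deterministic family of at most $e^{n\eta}$ patterns.

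*Tests.* We may assume $U$ is open. The map $\mathsf p$ is continuous on the compact set of pairs $(\tilde\theta,\tilde t)$ allowed in Lemma 7. Hence there is $\delta>0$ with $\|\mathsf p(\theta,t)-\mathsf p_0\|_\infty\ge\delta$ for all $\theta\notin U$ and all allowed $t$.

Let $\{T_\sigma\in\mathcal B\}$ be the event that some allowed thresholds, splitting no merged block, give an empirical table within $\delta/2$ of $\mathsf p_0$. This event is determined by $T_\sigma$. By the strong law, it eventually occurs for $\sigma=\hat\sigma$, with thresholds $t_0$.

Under $\theta\notin U$, the event requires an empirical orthant probability to err by at least $\delta/2$. The Vapnik–Chervonenkis inequality therefore gives $\Pr_\theta(T_\sigma\in\mathcal B)\lesssim e^{-n\eta_0}$. The bound is uniform in $\theta\notin U$ and $\sigma$, and $\eta_0>0$ does not depend on $\eta$.

*Conclusion.* Apply (8), Markov's inequality, a union bound over patterns, and the Borel–Cantelli lemma. Almost surely, for large $n$ and $\sigma=\hat\sigma$,

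$$
\int\Lambda^{T_\sigma}d\Pi\ge\Pi(U_1)e^{-3n\eta},\qquad \int_{U^c}\Lambda^{T_\sigma}d\Pi\le e^{-n\eta_0+2n\eta}.
$$

Choosing $5\eta<\eta_0$ completes the proof. ∎

## D Proof of Theorem 3

### D.1 A Parametric Submodel

The auxiliary thresholds of variable $j$ divide $\mathbb R$ into bins, with a single bin if $j$ is unanchored. On each bin, let $J_\theta$ be the distribution function of $Z_j$ given that it is observed and lies in that bin. Define $h_{j\theta}=J_\theta^{-1}\circ J_{\theta_0}$ on each bin. This is an increasing bijection of $\mathbb R$ that fixes the auxiliary thresholds.

Put $O_j=h_{j\theta}^{-1}(Z_j)$. Let $Q_\theta$, with density $q_\theta$, be the law under $\theta$ of $O=(R,\{O_j:R_j=0\})$. This family has two useful properties.

- The statistic $T$ of Section C, with no ties, is a fixed function of a sample from $Q_\theta$.
- In model (1) with parameter $\theta$ and margins $\Phi\circ h_{j\theta}\circ\Phi^{-1}\circ F_j$, the observed data are a fixed function of $O$. These margins satisfy the auxiliary information.

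A *cell* is an event that imposes, for each $j$, either nothing or $\{R_j=0,O_j\le x_j\}$, with $x_j\le\infty$. Cells determine signed measures. For each cell $\mathcal R$, the probability $Q_\theta(\mathcal R)$ is real analytic in $\theta$, by the implicit function theorem.

Given a finite family of cells, let $\mu(\theta)$ be the vector of differences $Q_\theta(\mathcal R)-Q_{\theta_0}(\mathcal R)$, and put $d(\theta)=\|\mu(\theta)\|$.

**Lemma 8.** *There are a closed ball $U$ about $\theta_0$ and a finite family of cells such that, on $U$, $d$ vanishes only at $\theta_0$ and*

$$
\int\frac{(q_\theta-q_{\theta_0})^2}{q_{\theta_0}}+\int\frac{(q_\theta-q_{\theta_0})^2}{q_\theta}\lesssim d(\theta)^2. \tag{9}
$$

*Proof.* *Smoothness.* Fix a missingness pattern. Let $\varphi_\theta(z)$ be the joint density of that pattern and the observed latent coordinates. It is a Gaussian density integrated over an orthant in $W-a$.

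Given $z$, that orthant has probability at least $e^{-O(1+|z|^2)}$. So the $r$th absolute moment of $W$, given $z$ and the orthant, is $O(1+|z|^r)$. Differentiating under the integral gives, uniformly near $\theta_0$,

$$
\partial_\theta\log\varphi_\theta=O(1+|z|^2),\qquad \partial_z\log\varphi_\theta=O(1+|z|),
$$

and polynomial bounds on all higher derivatives. The same bounds hold for $\log J'_\theta$, since $J'_\theta\propto\phi\,\Phi(\ell)$.

Next, $\partial_\theta h_{j\theta}=v(\theta,h_{j\theta})$, where $v=-\partial_\theta J_\theta/J_\theta'$. On bounded parts of each bin, $v$ and its derivatives are bounded. In the right tail,

$$
v(\theta,z)=\int_0^\infty\partial_\theta\log J_\theta'(z+y)\,\frac{J_\theta'(z+y)}{J_\theta'(z)}\,dy .
$$

The ratio is at most $e^{-zy/2}$ for large $z$, because $(\log J'_\theta)''\le-1$. The left tail is symmetric. So $v=O(1+|z|)$, and its derivatives are polynomially bounded. Gronwall's inequality gives $h_{j\theta}(x)=O(1+|x|)$.

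Now

$$
q_\theta(x)=\varphi_\theta\{h_\theta(x)\}\prod_{j\text{ observed}}\frac{J'_{\theta_0}(x_j)}{J'_\theta\{h_{j\theta}(x_j)\}} .
$$

Therefore $\partial_\theta\log q_\theta=O(1+|x|^2)$, and higher derivatives are polynomially bounded. Since $Q_{\theta_0}$ has Gaussian tails, on a small ball $U$ the ratio $q_\theta/q_{\theta_0}$ has Taylor expansions of every order in $L^4(Q_{\theta_0})$. Its reciprocal is bounded in $L^2(Q_{\theta_0})$.

*Choice of cells.* Begin with the cells of the table in Section B.4. By Lemma 7, $\mu$ vanishes only at $\theta_0$. The Łojasiewicz inequality for analytic functions (Bierstone and Milman, 1988) gives $d(\theta)\gtrsim|\theta-\theta_0|^\nu$ on $U$, for some integer $\nu$.

The Taylor coefficients of $q_\theta/q_{\theta_0}-1$ up to order $\nu$ span a finite-dimensional space. Add finitely many cells so that integration over the cells is injective on this space. Equivalence of norms gives

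$$
\|q_\theta/q_{\theta_0}-1\|_{L^4(Q_{\theta_0})}\lesssim d(\theta)+|\theta-\theta_0|^{\nu+1}\lesssim d(\theta).
$$

The Cauchy–Schwarz inequality yields (9). ∎

### D.2 Contraction and the Lower Bound

*Tests.* Cell probabilities can be estimated from $T$. Suppose the bin containing $x_j$ holds $n_0$ observations, and put $u=J_{\theta_0}(x_j)$. Within that bin, replace the condition $O_{ij}\le x_j$ by the condition that the within-bin rank is at most $un_0$. The number of individuals affected is at most

$$
1+\Big|\sum_i\mathbb 1(i\text{ is observed in the bin})\{\mathbb 1(O_{ij}\le x_j)-u\}\Big| .
$$

The summands have mean zero under every $\theta$. By Hoeffding's inequality, the resulting estimator $\hat\mu(T)$ satisfies

$$
\Pr\nolimits_\theta\{\|\hat\mu-\mu(\theta)\|>x\}\lesssim e^{-c_1nx^2}\quad\text{for all }x>0, \tag{10}
$$

uniformly in $\theta$, for some $c_1>0$.

*Prior mass.* Let $\operatorname{vol}(\epsilon)$ be the Lebesgue measure of $\{\theta\in U:d(\theta)\le\epsilon\}$. The function $d^2$ is analytic. The volume theorem for analytic sublevel sets (Watanabe, 2009, Section 7.1) gives $\operatorname{vol}(\epsilon)\asymp\epsilon^\lambda\log^r(1/\epsilon)$ as $\epsilon\to0$, for some $\lambda>0$ and $r\ge0$. Consequently $\operatorname{vol}(s\epsilon)\lesssim s^\lambda\operatorname{vol}(\epsilon)$ for all $s\geq1$ and small $\epsilon$.

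*Contraction.* Apply (8) to the sample from $Q_\theta$, with $U_1=\{\theta\in U:d\le n^{-1/2}\}$. By (9), $\mathbb E_0\{1/\Lambda(\theta)\}$ is bounded on $U_1$. Hence $\operatorname{vol}(n^{-1/2})/\int\Lambda^Td\Pi=O_P(1)$.

Next take $U_2=\{\theta\in U:d>M_n/\sqrt n\}$ and the event $\|\hat\mu\|\le M_n/(2\sqrt n)$. By (10), this event has probability tending to one under $\theta_0$. Split $U_2$ into shells $i<\sqrt n\,d\le i+1$. By (10), the second quantity in (8) is at most a constant times

$$
\operatorname{vol}(n^{-1/2})\sum_{i\ge\lfloor M_n\rfloor}(i+1)^\lambda e^{-c_1i^2/4}=o\{\operatorname{vol}(n^{-1/2})\}.
$$

Theorem 2 handles the complement of $U$. Therefore

$$
\Pi_n\{\theta\in U:d(\theta)\le M_n/\sqrt n\}\to1\quad\text{in probability}. \tag{11}
$$

*The exponent.* Define

$$
w(\epsilon)=\max\{|\vartheta-\vartheta_0|:\theta\in U,\ d(\theta)\le\epsilon\}. \tag{12}
$$

This function is bounded and subanalytic, so it has a Puiseux expansion at $0$ (Bierstone and Milman, 1988). It tends to zero, and $w(\epsilon)\gtrsim\epsilon$ because $d$ is Lipschitz. So $w(\epsilon)\asymp\epsilon^{1/\kappa}$ for a rational $\kappa\ge1$. Part (i) follows from (11).

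For (ii), let $\theta_n$ attain the maximum in (12) at $\epsilon=n^{-1/2}$, and use the margins of Section D.1. By (9), the likelihood ratios of $Q_{\theta_n}^n$ against $Q_{\theta_0}^n$ have bounded second moments. This implies contiguity. ∎

## E Proof of Theorem 4

We compute the order of (12). By (9), the probability of every cell differs from its true value by $O(d)$.

### E.1 Local Expansion

The one-variable cells and Plackett's identity show that $a$ and the anchored $\rho_j$ lie within $O(d)$ of their true values. Since $d$ is Lipschitz, resetting them to those values increases $d$ by at most a constant factor. We may therefore hold them fixed.

For unanchored $j$, let $\kappa_j\in\{1,2,3\}$ be its type, and put $\delta_j=\rho_j-\rho_{0j}$. For type 3, let $\chi_1,\chi_2,\chi_3$ be the cumulants of $W_j$ given $W_j\le a_j$. Sampford (1953) shows that $\phi/\Phi$ is strictly decreasing and has positive second derivative, so $\chi_2<1$ and $\chi_3\neq0$. Put $s_j=\{1-(1-\chi_2)\delta_j^2\}^{1/2}$ for type 3, and $s_j=1$ for all other variables.

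Parametrize the block of correlations between $(Z_j,W_j)$ and $(Z_k,W_k)$ as

$$
C_{jk}=s_js_kC_{0,jk}+e_{jk}.
$$

We will prove that

$$
d(\theta)\asymp\|e\|+\sum_j|\delta_j|^{\kappa_j}. \tag{13}
$$

All the stated rates follow from (12) and (13), since $1-s_j\asymp\delta_j^2$ for type 3.

Set $e=0$ and vary one $\delta_j$, holding the others at arbitrary small values. Scaling the blocks preserves the conditions that define types 2 and 3 at $\delta_j=0$. A cell with no finite constraint on $O_j$ is unaffected by $\delta_j$.

Any other cell has probability $H\{G^{-1}(u)\}$ with $u$ fixed. Here $(Z,W)=(Z_j,W_j)$, and $E$ is the part of the cell that concerns the other variables. We keep the notation $A,m,N,\ell$ for this general $E$, and put $\psi(z)=\Pr(E\mid Z=z)$.

*Type 1.* By Plackett's identity,

$$
\partial_\rho[H\{G^{-1}(u)\}]=\phi(z)\phi(\ell)(A-m)/\bar\rho,\qquad z=G^{-1}(u). \tag{14}
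$$

*Type 2.* Formula (14) still holds, and $A=m=\psi$ at $\delta_j=0$. Let $\boldsymbol\beta$ be the vector of correlations between $Z$ and the latent variables of the other pairs. Given $Z=z$ and $W^*=x$, those variables have mean $\boldsymbol\beta(z-\delta_jx/\bar\rho)$, and their covariance changes by $O(\delta_j^2)$. Since $\mathbb E(W^*\mid W^*\le\ell)=-\phi(\ell)/\Phi(\ell)$,

$$
A-m=-\frac{\delta_j}{\bar\rho}\Big\{\ell+\frac{\phi(\ell)}{\Phi(\ell)}\Big\}\psi'+O(\delta_j^2).
$$

*Type 3.* Write $Z=\delta_jW+Z^\circ$, where $W$ is independent of $Z^\circ$ and the other pairs. Condition on $W\le a$, and replace $Z$ by $(Z-\delta_j\chi_1)/s_j$. This does not change the profile.

If the truncated $W$ were replaced by an $N(\chi_1,\chi_2)$ variable, the joint law with the other pairs would be exactly the one at $\delta_j=0$. A Taylor expansion therefore shows that $H$ changes by $-\chi_3\delta_j^3H'''/6+O(\delta_j^4)$, and likewise for $G$. At $\delta_j=0$ we have $G'=\Phi(a)\phi$ and $H'=\psi G'$. So the profile changes by

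$$
-\tfrac16\chi_3\delta_j^3\,\Phi(a)\phi(z)(\psi''-2z\psi')+O(\delta_j^4).
$$

Thus, in the power series of a cell probability at $e=0$, each $\delta_j$ has exponent zero or at least $\kappa_j$. Consequently,

$$
Q_\theta(\mathcal R)-Q_{\theta_0}(\mathcal R)=\sum_j\delta_j^{\kappa_j}S_j(\mathcal R)+e\cdot\partial_eQ_{\theta_0}(\mathcal R)+o\Big(\|e\|+\sum_j|\delta_j|^{\kappa_j}\Big),
$$

where, up to nonzero constants,

$$
S_j=\begin{cases}
\phi(z)\phi(\ell)(A-m)&\text{for type 1},\\
\phi(z)\phi(\ell)\{\ell+\phi(\ell)/\Phi(\ell)\}\psi'&\text{for type 2},\\
\phi(z)(\psi''-2z\psi')&\text{for type 3}.
\end{cases}
$$

It remains to show that the $S_j$ and the derivatives in $e$ are linearly independent as functions of the cell. Finitely many cells then witness this independence, and (13) follows.

### E.2 Linear Independence

Consider a linear relation with coefficients $\eta_j$ and $e$, where $\eta_j=0$ for anchored $j$. For a pair $j\ne k$, take $(Z,W,X,V)=(Z_j,W_j,Z_k,W_k)$, $a=a_j$ and $c=a_k$. Here $V$ need not be independent of $(Z,W)$. By Plackett's identity, the relation on the cells of this pair reads

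$$
\eta_jS_j+\eta_kS_k+(e_1\partial_z\partial_b+e_2\partial_z\partial_c+e_3\partial_a\partial_b+e_4\partial_a\partial_c)H=0,\qquad z,b\le\infty. \tag{15}
$$

Taking $z=b=\infty$ gives $e_4=0$. Put

$$
\beta_V=\operatorname{cor}(Z,V),\qquad f_V=(c-\beta_Vz)/\bar\beta_V,\qquad B_V=\Pr(W\le a\mid Z=z,V=c).
$$

At $b=\infty$ we have $\psi=\Phi(f_V)$, and (15) becomes

$$
\eta_jS_j+e_2\,\phi(z)\phi(f_V)B_V/\bar\beta_V=0. \tag{16}
$$

For fixed finite $b$, regard the terms of (15) as functions of $z$. The term $S_k$ is entire, and it lies in $\mathcal I$ if $k$ is of type 1. Also $\partial_a\partial_bH\in\mathcal I$ and $\partial_z\partial_bH\in\phi(z)\phi(f)\mathcal I$. We eliminate the types in the order 2, 3, 1.

*Type 2.* Suppose $\eta_j\ne0$. Since $j$ is linked, we can choose $k$ with $(\beta,\beta_V)\neq(0,0)$. The function $\Phi(\ell)$ has a complex zero $z_0$, by Hadamard's theorem. All other terms of (15) are entire, so $\psi'(z_0)=0$ for every $b\le\infty$.

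At $b=\infty$ this forces $\beta_V=0$. For finite $b$ we then have $\psi'=f'\phi(f)\Phi(g)$ with $f'\neq0$. But $\Phi\{g(z_0)\}$ is either the positive constant $\Phi(c)$ or a nonconstant entire function of $b$. It cannot vanish for all real $b$. Hence $\eta_j=0$.

*Type 3.* Again choose $k$ with $(\beta,\beta_V)\neq(0,0)$. At $b=\infty$,

$$
\psi''-2z\psi'=-f_V'\phi(f_V)(f_Vf_V'+2z),\qquad B_V=\Phi(a).
$$

If $\beta_V\ne0$, the factor $f_Vf_V'+2z$ is nonconstant, so (16) gives $\eta_j=0$. If $\beta_V=0$, then $e_2=0$ and $\beta\neq0$. For finite $b$,

$$
S_j\propto\phi(z)\phi(f)\{g'\phi(g)-(ff'+2z)\Phi(g)\}.
$$

If $k$ is not of type 3, then $\eta_kS_k\in\mathcal I$. Lemma 1, applied to the coefficient of $z\phi(z)\phi(f)$, gives $\eta_j=0$.

If $k$ is of type 3, taking $z=\infty$ gives $e_3=0$. After division by $\phi(z)\phi(f)$, equation (15) is a linear relation among

$$
(2-\beta^2)z-\beta b,\qquad (2-\beta^2)b-\beta z,\qquad 1 .
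$$

These are independent because $2-\beta^2>|\beta|$. So again $\eta_j=0$.

*Type 1.* Suppose $\eta_j\ne0$. Choose $k$ such that $(X,V)$ and $W$ are dependent given $Z$.

We first show that $e_2=0$. If $f_V\ne\pm\ell$, multiply (16) by $\Phi(\ell)$ and apply Lemma 1. If $f_V=\pm\ell$, divide (16) by $\phi(z)\phi(\ell)$ and let $\ell\to+\infty$. Then $A-m\to0$ and $B_V\to1$, which gives $e_2=0$.

Now (16) gives $A\equiv m$ at $b=\infty$. The monotonicity behind (4) shows that $V$ and $W$ are independent given $Z$.

Next choose a finite $b$ with $f\ne\pm\ell$. Multiplying (15) by $\Phi(\ell)$ gives

$$
\eta_j\phi(z)\phi(\ell)\{A\Phi(\ell)-N\}+\phi(z)\phi(f)I_1+I_2=0,\qquad I_1,I_2\in\mathcal I .
$$

Lemma 1 gives $A\equiv m$. Because $V$ and $W$ are independent given $Z$, the probability $\Pr(E\mid Z=z,W=w)$ is strictly monotone in $w$ unless $X$ and $W$ are also independent given $Z$. So they are, contradicting the choice of $k$. Hence $\eta_j=0$.

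With every $\eta_j=0$, evaluate (15) at $b=\infty$, then at $z=\infty$, then at finite arguments. This gives $e_2=e_3=e_1=0$ for every pair. Linear independence follows, and with it (13) and Theorem 4. ∎
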